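\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{\textbf{Theorem}}
\newtheorem{COR}[THM]{\textbf{Corollary}}
\newtheorem{LEM}{\textbf{Lemma}}[section]
\newtheorem{CLA}{\textbf{Claim}}[section]
\newcommand{\pf}{\noindent\textbf{Proof}.\quad}
\newcommand{\qqed}{\hfill $\blacksquare$\vspace{1mm}}
\newcommand{\nd}{\overline{d}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sH}{\mathcal{H}}

\begin{document}
\title{Spanning subgraphs of tough $2K_2$-free graphs\\ and tough chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
Tough $2K_2$-free graphs are known to be hamiltonian. We show that they are universal: a $200\Delta^2$-tough $2K_2$-free graph on $n$ vertices contains every $n$-vertex triangle-free graph of maximum degree at most $\Delta$. The bound is optimal up to the constant factor. Apart from trivial cases, $2K_2$ is the only forbidden induced subgraph for which such a result holds, even for spanning trees of maximum degree three. We also show that every $16k$-tough chordal graph on at least three vertices contains the $k$th power of a hamiltonian cycle. Together, these results determine exactly which families of bounded-degree spanning subgraphs are forced by toughness in each of the two classes.

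\emph{\textbf{Keywords}.} Toughness; $2K_2$-free graph; Chordal graph; Spanning subgraph; Power of a hamiltonian cycle

\vspace{2mm}

\section{Introduction}

All graphs here are finite and simple. Let $G$ be a graph and $v\in V(G)$. We write $d(v)$ for the degree of $v$, and $\nd(v)=|V(G)|-1-d(v)$ for the number of its non-neighbors. For $S\subseteq V(G)$, the set $N(S)$ consists of the vertices outside $S$ that have a neighbor in $S$. The independence number of $G$ is $\alpha(G)$, and its number of components is $c(G)$. We say that $G$ \emph{contains} $H$ if some subgraph of $G$ is isomorphic to $H$, and that $G$ is \emph{$R$-free} if no induced subgraph of $G$ is isomorphic to $R$. A graph is \emph{chordal} if all its induced cycles are triangles. The \emph{$k$th power} of a graph is obtained by joining all pairs of vertices at distance at most $k$. The \emph{bandwidth} of $H$ is the least $k$ such that the $k$th power of a path on $|V(H)|$ vertices contains $H$.

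Following Chv\'atal~\cite{Chv}, we call $G$ \emph{$t$-tough} if $|S|\ge t\cdot c(G-S)$ whenever $c(G-S)\ge 2$. He conjectured that some constant toughness forces a hamiltonian cycle. Bauer, Broersma and Veldman~\cite{BBV} showed that the constant must be at least $9/4$, and a recent preprint~\cite{ChvProof} proves the conjecture with the constant $10^{29}$.

Two test cases for the conjecture have been the $2K_2$-free graphs and the chordal graphs. For $2K_2$-free graphs, Broersma, Patel and Pyatkin~\cite{BPP} proved that toughness $25$ suffices. Shan~\cite{Shan} lowered this to $3$, Ota and Sanka~\cite{OS} to $2$, and Fan and Liu~\cite{FL} to $3/2$. The last value is best possible by examples of Kratsch, Lehel and M\"uller~\cite{KLM}. For chordal graphs, the bound $18$ of Chen, Jacobson, K\'ezdy and Lehel~\cite{CJKL} was improved to $10$ by Kabela and Kaiser~\cite{KK}, and recently to $2$ in~\cite{Chordal2}.

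With the hamiltonian cycle settled, it is natural to ask which other spanning subgraphs are forced by toughness. Let $\sH$ be a family of graphs. We say that \emph{toughness forces $\sH$} in a class $\mathcal G$ if there is a constant $t$ such that each $t$-tough graph $G\in\mathcal G$ contains every member of $\sH$ of order $|V(G)|$. In the class of all graphs the possibilities are very limited, because tough graphs can have large girth~\cite{Alon} or large diameter. Our main result shows that in $2K_2$-free graphs, triangles are the only obstacle among graphs of bounded degree.

\begin{THM}\label{main}
Let $\Delta\ge 1$ be an integer and $0<\gamma\le 1$. Let $H$ be a graph on $n$ vertices with maximum degree at most $\Delta$, in which at least $\gamma n$ vertices lie in no triangle. Then every $(200\Delta^2/\gamma)$-tough $2K_2$-free graph on $n$ vertices contains $H$.

In particular, a $200\Delta^2$-tough $2K_2$-free graph on $n$ vertices contains every $n$-vertex triangle-free graph of maximum degree at most $\Delta$.
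\end{THM}

Thus constant toughness gives all spanning trees of bounded degree, all spanning grids, all triangle-free $2$-factors, and even all spanning bipartite expanders of bounded degree. There is no restriction on $n$ or on the bandwidth of $H$. The host graph may have linearly many vertices of bounded degree, so embedding theorems based on minimum degree do not apply to it. The bound has the correct order in both parameters.

\begin{THM}\label{sharp}
For all $\Delta\ge 3$ and $0<\gamma\le 1$, Theorem~\ref{main} becomes false, for infinitely many $n$, if $200$ is replaced by $1/25$.
\end{THM}

We do not know the best constant. Our next result shows that the property in Theorem~\ref{main} singles out $2K_2$. Here $P_3$ is the path on three vertices. This case is trivial, as connected $P_3$-free graphs are complete.

\begin{THM}\label{dichotomy}
For a graph $R$, the following are equivalent.
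\begin{enumerate}
\item[$(1)$] In $R$-free graphs, toughness forces the trees of maximum degree at most $3$.
\item[$(2)$] In $R$-free graphs, for every $\Delta$, toughness forces the triangle-free graphs of maximum degree at most $\Delta$.
\item[$(3)$] $R$ is an induced subgraph of $2K_2$ or of $P_3$.
\end{enumerate}
\end{THM}

In chordal graphs the situation is reversed: triangles cause no difficulty, but large bandwidth does.

\begin{THM}\label{chordal}
For each integer $k\ge 1$, every $16k$-tough chordal graph with at least three vertices contains the $k$th power of a hamiltonian cycle.
\end{THM}

The linear dependence on $k$ is necessary, since the $(2k-1)$th power of a long path is chordal and $(k-\frac12)$-tough but has a vertex of degree $2k-1$. For $k=1$ the constant is weaker than those of~\cite{KK,Chordal2}; the new cases are $k\ge2$. We obtain a complete answer to our question for bounded-degree families in both classes.

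\begin{COR}\label{char}
Let $\sH$ be a family of graphs of bounded maximum degree.
\begin{enumerate}
\item[$(1)$] Toughness forces $\sH$ in $2K_2$-free graphs if and only if there is $\gamma>0$ such that all but finitely many $H\in\sH$ have at least $\gamma|V(H)|$ vertices that lie in no triangle.
\item[$(2)$] Toughness forces $\sH$ in chordal graphs if and only if $\sH$ has bounded bandwidth.
\end{enumerate}
\end{COR}

The proof of Theorem~\ref{main} rests on an inequality for the degree sequence of a $2K_2$-free graph, Lemma~\ref{excess}. It refines the result of Gy\'arf\'as, Hubenko and Solymosi~\cite{GHS} that dense $C_4$-free graphs have large cliques, and it lets us treat vertices of all degrees with no logarithmic loss. The last step of the embedding is the exchange argument of Sauer and Spencer~\cite{SS}. The proof of Theorem~\ref{chordal} adapts the method of Kabela and Kaiser~\cite{KK}, who applied Hall's theorem for hypergraphs to a tree representation of the graph.

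\section{Proof of Theorem~\ref{main}}

We need the following lemma. Its first part is the basic observation on $2K_2$-free graphs, used throughout~\cite{BPP,Shan}.

\begin{LEM}\label{excess}
Let $G$ be a $2K_2$-free graph on $n$ vertices with $\alpha(G)\le a$. Then each of the following holds.
\begin{enumerate}
\item[$(1)$] If $uv\in E(G)$, then at most $a$ vertices are adjacent to neither $u$ nor $v$.
\item[$(2)$] $\displaystyle\sum_{v\in V(G)}\max\bigl\{0,\ \nd(v)-\sqrt{2an}\bigr\}\le an$.
\end{enumerate}
\end{LEM}

\pf The vertices in $(1)$ form an independent set, since an edge between two of them would induce $2K_2$ with $uv$.

For $(2)$, first let $X$ be any set of $b>a$ vertices. By $(1)$, the ends of each edge of $G[X]$ have degree sum at least $b-a$ in $G[X]$. So the vertices of degree less than $(b-a)/2$ in $G[X]$ are independent, and there are at most $a$ of them. Hence $G[X]$ has at least $(b-a)^2/4$ edges.

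Now let $B=\{v\,|\,\nd(v)>\sqrt{2an}\}$. For $x\in V(G)$, let $B_x$ be the set of non-neighbors of $x$ in $B-\{x\}$, and put $z_x=\max\{0,|B_x|-a\}$. Then $G[B_x]$ has at least $z_x^2/4$ edges. By $(1)$, each edge of $G[B]$ lies in $G[B_x]$ for at most $a$ vertices $x$. Therefore
$$
\sum_x z_x^2\le 4a\,|E(G[B])|\le 2a|B|^2 .
$$
By the Cauchy--Schwarz inequality, $\sum_x z_x\le |B|\sqrt{2an}$. Consequently,
$$
\sum_{v\in B}\nd(v)=\sum_x|B_x|\le an+|B|\sqrt{2an},
$$
which is $(2)$.
\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{main}.}
Put $t=200\Delta^2/\gamma$, and let $G$ be a $t$-tough $2K_2$-free graph on $n$ vertices. We may assume that $G$ is not complete. Define
$$
a=\frac nt\qquad\mbox{and}\qquad D=\sqrt{2an}.
$$
Applying toughness to the complement of a maximum independent set gives $2\le\alpha(G)\le a$. Since $D=a\sqrt{2t}=n\sqrt{2/t}$, we have
\begin{equation}\label{par}
a\Delta^2=\frac{\gamma n}{200},\qquad 20a\Delta\le D\le\frac{n}{10\Delta},\qquad \frac Dt\le\frac{a}{10\Delta}.
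\end{equation}

Give each $v\in V(G)$ the weight $w(v)=\max\{0,\nd(v)-D\}$. Call $v$ \emph{light} if $w(v)\le D$, \emph{heavy} if $w(v)>n/4$, and \emph{medium} otherwise. As $D<n/4$, no vertex is both light and heavy. A light vertex has at most $2D$ non-neighbors. By Lemma~\ref{excess}, the total weight is at most $an=D^2/2$. So
\begin{equation}\label{count}
\mbox{at most $4a$ vertices are heavy, and at most $D/2$ vertices are not light.}
\end{equation}

We first reserve light neighbors for the heavy vertices.

\begin{CLA}\label{hall}
If $A$ is a set of heavy vertices, then $N(A)$ contains at least $t|A|/8$ light vertices.
\end{CLA}

\pf Suppose that $A$ contains both ends of an edge. By Lemma~\ref{excess}(1), \eqref{par} and \eqref{count}, the number of light vertices in $N(A)$ is at least $n-a-D/2\ge n/2$. This is at least $t|A|/8$, because $|A|\le 4a$.

Suppose then that $A$ is independent and nonempty. A heavy vertex has a non-neighbor, so $G-N(A)$ has at least $\max\{2,|A|\}$ components. Thus $|N(A)|\ge t|A|$, and it suffices to show that at least half of $N(A)$ is light. We may assume that some $v\in A$ has a neighbor $u$ that is not light. By Lemma~\ref{excess}(1), $2D<\nd(u)\le a+d(v)$. Hence $|N(A)|\ge d(v)\ge D$, and \eqref{count} finishes the proof.
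\qed

\begin{CLA}\label{sample}
There are pairwise disjoint sets $Q(v)$, one for each heavy vertex $v$, such that the following hold.
\begin{enumerate}
\item[$(1)$] $Q(v)$ consists of $2\Delta$ light neighbors of $v$.
\item[$(2)$] Let $Q$ be the union of these sets. For $u\in Q-Q(v)$, let $f_v(u)$ be the proportion of vertices of $Q(v)$ that are not adjacent to $u$. Then $\sum_{u\in Q-Q(v)}f_v(u)\le 9a$.
\end{enumerate}
\end{CLA}

\pf Let $g=\lfloor t/(16\Delta)\rfloor$. As $t/(16\Delta)>12$, we have $g\ge t/(18\Delta)$. By Claim~\ref{hall} and Hall's theorem, we can give each heavy vertex $2\Delta g$ of its light neighbors, using no vertex twice. Divide the neighbors given to $v$ into $2\Delta$ groups of size $g$. Choose one vertex from every group, uniformly and independently, and let $Q(v)$ consist of the vertices chosen from the groups of $v$. Then $(1)$ holds.

Fix $v$ and condition on $Q(v)$. The sum in $(2)$, call it $X$, is then a sum of independent random variables with values in $[0,1]$, one for each group that does not belong to $v$. Each vertex of $Q(v)$ has at most $2D$ non-neighbors, and each of them is chosen with probability at most $1/g$. So by \eqref{par},
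$$
\mathbb E X\le \frac{2D}{g}\le\frac{36\Delta D}{t}\le 4a.
$$
Since $e^z\le 1+(e-1)z$ on $[0,1]$, we get $\mathbb E\,e^X\le e^{4(e-1)a}\le e^{7a}$. Thus $X>9a$ with probability at most $e^{-2a}$. There are at most $4a$ heavy vertices, and $4ae^{-2a}<1$. Hence some outcome satisfies $(2)$ for all of them.
\qed

\medskip
A \emph{partial embedding} is an injection $\varphi$ from a subset of $V(H)$ into $V(G)$ that maps adjacent vertices to adjacent vertices. The vertices in its domain are \emph{occupied}, and $u$ is \emph{placed at} $y$ if $\varphi(y)=u$. We place the heavy, medium and light vertices in this order.

\begin{CLA}\label{heavy}
There is a partial embedding that places each heavy vertex $v$ at some vertex $x_v$, places a vertex of $Q(v)$ at every neighbor of $x_v$, and occupies no other vertex of $H$.
\end{CLA}

\pf We treat the heavy vertices one at a time, and call the vertices $x_v$ \emph{centers}. Let $\varphi$ be the current partial embedding and $v$ the next heavy vertex. For $y\in V(H)$, let
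$$
f(y)=\sum_z f_v(\varphi(z)),
$$
where $z$ runs over the occupied neighbors of $y$ that are not centers. By Claim~\ref{sample}, $\sum_y f(y)\le 9a\Delta$. Call $y$ \emph{bad} if $f(y)>1/2$. There are at most $18a\Delta$ bad vertices, so at most $18a\Delta^2$ vertices have a bad neighbor. At most $4a(\Delta^2+1)\le 8a\Delta^2$ vertices are within distance $2$ of a center. As $26a\Delta^2<\gamma n$, some vertex $x_v$ lies in no triangle, has no bad neighbor, and has distance at least $3$ from all earlier centers.

Neither $x_v$ nor any of its neighbors is occupied, so we may place $v$ at $x_v$. Let $y$ be a neighbor of $x_v$. It is adjacent to no earlier center, and $f(y)\le 1/2$. So at least half of the vertices of $Q(v)$, that is, at least $\Delta$ of them, are adjacent to the images of all occupied neighbors of $y$. We can therefore choose distinct such vertices for the at most $\Delta$ neighbors of $x_v$. These neighbors are pairwise nonadjacent, so the result is a partial embedding.
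\qed

\medskip
Given a partial embedding, the \emph{load} of $y\in V(H)$ is the total weight of the medium vertices placed at neighbors of $y$.

\begin{CLA}\label{medium}
The partial embedding of Claim~\ref{heavy} can be extended by placing all medium vertices, so that every load is at most $n/2$. At most $0.09n$ vertices are then occupied.
\end{CLA}

\pf We place the medium vertices one at a time. By \eqref{par} and \eqref{count}, the number of occupied vertices never exceeds
$$
4a(\Delta+1)+D/2\le 0.9D\le 0.09n.
$$
So at most $(\Delta+1)D\le n/5$ vertices are occupied or have an occupied neighbor. The sum of all loads is at most $\Delta an$. Thus at most $4a\Delta$ vertices have load above $n/4$, and at most $4a\Delta^2\le n/50$ vertices are adjacent to one of these.

Hence some unoccupied vertex has no occupied neighbor and no neighbor of load above $n/4$. Place the next medium vertex there. This keeps a partial embedding. As the new vertex has weight at most $n/4$, all loads remain at most $n/2$.
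\qed

\medskip
Let $\varphi$ be the partial embedding of Claim~\ref{medium}, and let $Y$ be the set of vertices that it leaves unoccupied. Then $|Y|\ge 0.91n$, no vertex of $Y$ is adjacent to a center, and all unplaced vertices of $G$ are light. Among the partial embeddings that extend $\varphi$, take one, $\psi$, with the largest domain. Suppose that some $y\in Y$ is unoccupied under $\psi$. Then some light vertex $v$ is unplaced.

Let $Z$ be the set of vertices of $H$ that have a neighbor at which a non-neighbor of $v$ is placed. Then $|Z|\le 2D\Delta$. Every vertex of $Y-Z$ is occupied, as otherwise we could place $v$ there.

Let $U$ be the set of vertices of $G$ that are equal or nonadjacent to the image of some neighbor of $y$. None of these images is heavy. A light image contributes at most $2D+1$ vertices to $U$, and a medium image $u$ contributes $D+w(u)+1$. The load of $y$ is at most $n/2$, so $|U|\le\Delta(2D+1)+n/2$. By \eqref{par} and $a\ge2$,
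$$
|Z|+|U|\le 4D\Delta+\Delta+\frac n2\le 0.4n+\frac{n}{400}+\frac n2<|Y|.
$$
So there is $y'\in Y-Z$ with $\psi(y')\notin U$. By the definition of $U$, the vertices $y$ and $y'$ are not adjacent. Move $\psi(y')$ to $y$, and place $v$ at $y'$. This gives a partial embedding that extends $\varphi$ and has a larger domain than $\psi$, a contradiction. Hence $\psi$ embeds all of $H$ in $G$.
\qqed

\section{Proof of Theorem~\ref{chordal}}

We use Hall's theorem for hypergraphs in the following form. It is stated in~\cite{AH} for uniform hypergraphs; sets of size one are handled by adding a new private element to each.

\begin{LEM}[Aharoni and Haxell~\cite{AH}]\label{AH}
Let $\sC_1,\dots,\sC_m$ be finite families of sets of size one or two. Suppose that for every nonempty $J\subseteq\{1,\dots,m\}$, the family $\bigcup_{j\in J}\sC_j$ has more than $2(|J|-1)$ pairwise disjoint members. Then there are pairwise disjoint sets $C_1\in\sC_1,\dots,C_m\in\sC_m$.
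\end{LEM}

\noindent\emph{Proof of Theorem~\ref{chordal}.}
Let $G$ be a $16k$-tough chordal graph, which we may assume is not complete. By a theorem of Gavril~\cite{Gav}, there is a tree $T$ whose nodes are the maximal cliques of $G$, such that the nodes containing any vertex $v$ form a subtree $T_v$. Two distinct vertices are adjacent exactly when their subtrees meet. Each leaf $x$ of $T$ is not a subset of its neighbor, so it contains a vertex $v_x$ that lies in no other node.

Root $T$ at a leaf, and mark all nodes whose degree is not $2$. Then examine the nodes of degree $2$ in order of decreasing depth. Mark such a node $x$ if it is the highest node of some subtree $T_v$ that contains no marked node so far, and let $v_x$ be one such $v$. At the end, every $T_v$ contains a marked node.

A \emph{segment} is a path of $T$ joining two marked nodes and having no marked inner node. The segments are the edges of a tree $T^*$ on the marked nodes. If $x$ is a marked node of degree $2$, then $T_{v_x}$ lies in the segment directly below $x$. A vertex $v$ \emph{crosses} an edge of $T$ if this edge belongs to $T_v$.

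\begin{CLA}\label{cross}
If $F$ is a set of edges of $T$ that lie in distinct segments, then at least $4k|F|$ vertices cross an edge of $F$.
\end{CLA}

\pf Assume that $F\ne\emptyset$. Call two segments \emph{consecutive} if they share a node of degree $2$. This relation forms a disjoint union of paths. So there is $F'\subseteq F$ with $|F'|\ge|F|/2$ such that no two edges of $F'$ lie in consecutive segments.

Consider a component $P$ of $T-F'$ that is incident with at most two edges of $F'$. We show that $P$ contains some $T_v$. This is clear if $P$ contains a leaf of $T$. Otherwise $P$ is a path whose nodes all have degree $2$ in $T$, and it is incident with exactly two edges of $F'$. These lie in distinct segments that are not consecutive, so $P$ has at least two marked nodes. If $x$ is the highest of them, then $P$ contains $T_{v_x}$.

In a tree with at least two nodes, more than half of the nodes have degree at most $2$. Apply this to the tree obtained by contracting the components of $T-F'$. It follows that there are at least $\max\{2,|F|/4\}$ components $P$ as above. Let $S$ be the set of vertices that cross an edge of $F'$. The subtree of each vertex outside $S$ lies in one component of $T-F'$. Hence $c(G-S)\ge\max\{2,|F|/4\}$, and toughness gives $|S|\ge 4k|F|$.
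\qed

\medskip
Let $\sigma$ be a segment with ends $x$ and $y$. A \emph{connector} for $\sigma$ is a set $\{c\}$ with $c\in x\cap y$, or a set $\{a,b\}$ with $a\in x-y$, $b\in y-x$ and $ab\in E(G)$. Let $\sC_\sigma$ be the family of these connectors.

\begin{CLA}\label{connectors}
For every set $\Sigma$ of segments, $\bigcup_{\sigma\in\Sigma}\sC_\sigma$ has at least $4k|\Sigma|$ pairwise disjoint members.
\end{CLA}

\pf Let $S_0$ be the union of the members of size one. If $v\notin S_0$, then all marked nodes of $T_v$ lie in one component of $T^*-\Sigma$. Color these components with two colors so that each segment in $\Sigma$ joins components of different colors, and give $v$ the color of its component. The members disjoint from $S_0$ are then the edges of a bipartite graph. By K\H{o}nig's theorem, this graph has a vertex cover $S_1$ and a matching of size $|S_1|$. So $S=S_0\cup S_1$ meets every member, and there are $|S|$ pairwise disjoint members. By Claim~\ref{cross}, it suffices to find in each $\sigma\in\Sigma$ an edge that is crossed only by vertices of $S$.

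Write $\sigma=x_0x_1\cdots x_\ell$. If $x_0\subseteq S$, take $x_0x_1$. Otherwise, let $i$ be the largest index such that $x_i$ contains a vertex $a\in x_0-S$. Then $i<\ell$, since $a\notin S_0$. Suppose that some $b\notin S$ crosses $x_ix_{i+1}$. The choice of $i$ gives $b\notin x_0$. As $T_b$ contains a marked node, we have $b\in x_\ell$. Both $a$ and $b$ lie in the clique $x_i$, so $\{a,b\}$ is a connector for $\sigma$ that avoids $S$. This contradiction shows that $x_ix_{i+1}$ is the required edge.
\qed

\medskip
Apply Lemma~\ref{AH} to $2k$ copies of each family $\sC_\sigma$. Its hypothesis holds by Claim~\ref{connectors}. We obtain $2k$ connectors for each segment, with all the chosen connectors pairwise disjoint. Take a closed walk in $T^*$ that traverses every segment once in each direction, and assign $k$ of the connectors of a segment to each of its two traversals.

Consider a traversal of $\sigma$ from $x$ to $y$. Let its connectors be $\{a_1,b_1\},\dots,\{a_j,b_j\}$ and $\{c_1\},\dots,\{c_{k-j}\}$, where $a_i\in x$. Number the pairs so that $T_{a_1}\cap\sigma\subseteq\cdots\subseteq T_{a_j}\cap\sigma$. The \emph{block} of the traversal is the sequence
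$$
a_1,\dots,a_j,\ c_1,\dots,c_{k-j},\ b_1,\dots,b_j .
$$
Its first $k$ terms lie in the clique $x$, and its last $k$ terms lie in the clique $y$. The terms $a_i$ and $b_h$ are at most $k$ places apart only if $h\le i$. In that case they are adjacent, because $T_{b_h}$ meets $T_{a_h}\cap\sigma$, which is contained in $T_{a_i}$. Thus any two terms of a block that are at most $k$ places apart are adjacent.

Arrange the blocks cyclically in the order of the walk. Each vertex that is in no block lies in some marked node $x$. Insert it between two successive blocks at one visit of the walk to $x$. This gives a cyclic ordering of $V(G)$.

Take $k+1$ consecutive vertices that are not all in one block. Every block has at least $k$ terms. So for some visit to a node $x$, these vertices are among the last $k$ terms of the preceding block, the inserted vertices, and the first $k$ terms of the following block. They all lie in the clique $x$. Hence any two vertices at most $k$ places apart in the cyclic ordering are adjacent.
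\qqed

\section{Proofs of Theorems~\ref{sharp} and~\ref{dichotomy} and Corollary~\ref{char}}

For a graph $H$, let $\rho(H)$ be the largest size of a set of vertices that lie in no triangle and have pairwise disjoint closed neighborhoods.

\begin{LEM}\label{example}
Let $s\ge2$ and $n\ge(s+1)^2$ be integers. There is an $(s/2)$-tough $2K_2$-free graph $G$ on $n$ vertices such that $\rho(H)\ge\lfloor n/(s+1)\rfloor$ for every spanning subgraph $H$ of $G$.
\end{LEM}

\pf Let $m=\lfloor n/(s+1)\rfloor$, so $m\ge s+1$. Let $K$ be the complete multipartite graph with parts $A_1,\dots,A_m$ of size $s$ and with $n-m(s+1)$ further parts of size one. Form $G$ by adding vertices $v_1,\dots,v_m$, where $v_i$ has neighborhood $A_i$. The vertices $v_i$ show that $\rho(H)\ge m$ for every spanning subgraph $H$.

Suppose that two edges induce $2K_2$. Each has an end in $K$. All their ends in $K$ must lie in a single part, so each edge has exactly one end in $K$. But then both edges contain the same $v_i$, a contradiction. So $G$ is $2K_2$-free.

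Let $c(G-S)\ge2$, and let $j$ be the number of sets $A_i$ contained in $S$. If $K-S$ meets two parts, then it is connected. In this case $c(G-S)\le j+1$, so $j\ge1$ and $|S|\ge js\ge(s/2)\,c(G-S)$. Otherwise $|S|\ge(m-1)s$ and $c(G-S)\le m-1+s\le 2(m-1)$. Hence $G$ is $(s/2)$-tough.
\qed

\medskip
\noindent\emph{Proof of Theorem~\ref{sharp}.}
By Bertrand's postulate, there is a prime $q$ with $\Delta/2\le q\le\Delta-1$. Put $N=q^2+q+1$, and let $I$ be the incidence graph of a projective plane of order $q$. It is bipartite and $(q+1)$-regular, and has $2N$ vertices. Any two vertices on the same side have a common neighbor, so $\rho(I)\le2$.

Let $r=\lfloor1/\gamma\rfloor$, and let $H$ be the disjoint union of $3j$ copies of $I$ and $2N(r-1)j$ triangles. Then $H$ has $n=6Nrj$ vertices, of which $n/r\ge\gamma n$ lie in no triangle, and $\rho(H)\le n/(Nr)$. Take $s=Nr-2$. For all large $j$, the graph of Lemma~\ref{example} does not contain $H$. Since $Nr\ge7$, $N\ge\Delta^2/4$ and $r\ge1/(2\gamma)$, we have
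$$
\frac s2\ge\frac{5Nr}{14}\ge\frac{5\Delta^2}{112\gamma}>\frac{\Delta^2}{25\gamma},
$$
as required.
\qqed

\medskip
\noindent\emph{Proof of Theorem~\ref{dichotomy}.}
Theorem~\ref{main} and the remark on $P_3$ show that $(3)$ implies $(2)$. Clearly $(2)$ implies $(1)$. Assume that $(1)$ holds with a constant $t$, which we may take to be a positive integer. We construct two $t$-tough graphs, each of which fails to contain some tree of its own order and of maximum degree at most $3$. Then $R$ is an induced subgraph of both.

For the first graph, let $B$ be the complete binary tree of height $h$, on $n=2^{h+1}-1$ vertices. Let $X\subseteq V(B)$ be left by at most $6t$ edges. The indicator function of $X$ is a signed sum of the indicator functions of the subtrees below these edges, and possibly of $B$ itself. Such subtrees have only $h+1$ different orders, so $|X|$ takes at most $(2h+3)^{6t+1}$ values. For large $h$, we can thus choose $m$ with $1\le m\le n-2t-1$ that is not one of these values. Let $G_1$ be the join of $K_{2t}$ with the disjoint union of $K_m$ and $K_{n-2t-m}$. It is $t$-tough. In a spanning copy of $B$, at most $6t$ edges would leave the vertex set of $K_m$. So $G_1$ does not contain $B$.

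For the second graph, let $F$ be a noncomplete $2t$-tough triangle-free graph, which exists by~\cite{Alon}. It is $4t$-connected. Adjacent vertices of $F$ have disjoint neighborhoods, so $|V(F)|\ge8t$. Let $G_2$ be the Cartesian product of $F$ with a path on $\ell$ vertices. It is triangle-free and consists of $\ell$ layers isomorphic to $F$.

Given $S\subseteq V(G_2)$, call a layer \emph{full} if it has at least $4t$ vertices in $S$, and let $b$ be the number of full layers. A layer that is not full stays connected in $G_2-S$, and two consecutive such layers remain joined by an edge. A full layer with $p$ vertices in $S$ breaks into at most $p/(2t)$ components. If $c(G_2-S)\ge2$, then $b\ge1$, and so
$$
c(G_2-S)\le\frac{|S|}{2t}+b+1\le\frac{|S|}{2t}+2b\le\frac{|S|}{t}.
$$
Thus $G_2$ is $t$-tough. Its diameter is at least $\ell-1$, while for every $n$ there is an $n$-vertex tree of maximum degree at most $3$ and diameter at most $2\log_2n$. For large $\ell$, the graph $G_2$ does not contain this tree with $n=\ell|V(F)|$.

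Hence $R$ is a triangle-free induced subgraph of $G_1$. If it avoids $K_{2t}$, then it is an induced subgraph of $2K_2$. Otherwise, it consists of two vertices of $K_{2t}$, or of one vertex of $K_{2t}$ and at most one vertex from each of the other two cliques. In these cases it is an induced subgraph of $P_3$.
\qqed

\medskip
\noindent\emph{Proof of Corollary~\ref{char}.}
A $t$-tough graph on at most $2t$ vertices is complete, so finitely many members of $\sH$ can be dealt with by increasing $t$. The condition in $(1)$ is therefore sufficient by Theorem~\ref{main}. Conversely, suppose that toughness $t$ suffices, and apply Lemma~\ref{example} with an integer $s\ge\max\{2,2t\}$. Every $H\in\sH$ of order $n\ge(s+1)^2$ then has at least $n/(2s+2)$ vertices that lie in no triangle.

The condition in $(2)$ is sufficient by Theorem~\ref{chordal}. Conversely, the $m$th power of a path is chordal. It is also $(m/2)$-tough, since creating $c\ge2$ components requires deleting $c-1$ disjoint runs of $m$ consecutive vertices. So if toughness $t$ suffices, then every member of $\sH$ has bandwidth at most $\lceil2t\rceil$.
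\qqed

\end{document}
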